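# A short proof of the scaling limits of descent-biased trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choose a rooted tree on $\{1,\dots,n\}$ with probability proportional to $q^{\text{number of descents}}$. Dubach, Thévenin and Wagner proved that its scaling limit is the Brownian continuum random tree when $q$ is fixed, and a Poisson–Dirichlet dendron when $q=a/n$. We derive both theorems from one exact construction, which joins the components of a random increasing forest using independent uniform vertices. The Brownian limit then reduces to the birthday problem and a weak law of large numbers. The same proof covers the whole range $nq\to\infty$, as those authors conjectured.

## 1. Introduction

A *descent* of a rooted tree $t$ on $[n]=\{1,\dots,n\}$ is an edge whose parent is larger than its child. For $q\in(0,1]$, the *descent-biased tree* $\mathcal T_n^{(q)}$ equals $t$ with probability proportional to $q^{\operatorname{des}(t)}$.

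The *distance matrix* $M_\ell$ of a rooted measured tree lists the pairwise distances between the root, indexed by $0$, and $\ell$ independent samples from the measure. Finite trees carry the graph distance $d$ and the uniform measure on vertices.

### The limit objects

**The Brownian tree.** Let $0=x_0<x_1<\dots<x_\ell$, and let $0\le y_i<x_i$ for $1\le i\le\ell$. Cut $[0,x_\ell]$ into sticks $[0,x_1],(x_1,x_2],\dots$, and glue the left end of $(x_i,x_{i+1}]$ to the point $y_i$. Let $D(x,y)$ be the matrix of distances between $x_0,\dots,x_\ell$ in the resulting tree. The map $D$ is homogeneous of degree one, and it is continuous wherever no $y_i$ equals an $x_j$. We use Aldous's line-breaking description of the Brownian continuum random tree $\mathcal T_{\mathbf e}$ [2, §4.3].

> **(A)** If $(\xi,\eta)$ has the probability density $e^{-x_\ell^2/2}$ on the above set of pairs $(x,y)$, then $D(\xi,\eta)$ has the law of $M_\ell(\mathcal T_{\mathbf e})$.

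**The dendron $\mathcal D_a$** of [4]. Let $X=(X_1,X_2,\dots)$ have the Poisson–Dirichlet law $\mathrm{PD}(0,a)$, with $X=(1,0,\dots)$ if $a=0$. Given $X$, let $Z_0,Z_1,\dots$ and $Y_1,Y_2,\dots$ be independent with law $X$. The base tree has root $Z_0$. Whenever $Z_j$, $j\ge1$, takes a new value, that value becomes a child of $Z_{j-1}$. Edges have length one, and mass $X_i$ sits at height one above vertex $i$. By the definition of distances in a dendron, the off-diagonal entries of $M_\ell(\mathcal D_a)$ are
$$
d(Z_0,Y_i)+1\quad\text{at }(0,i),\qquad d(Y_i,Y_j)+2\quad\text{at }(i,j),\qquad i,j\ge1. \tag{1}
$$
We use the Chinese restaurant description of the Poisson–Dirichlet law [11, Chapter 3].

> **(B)** Partition a sequence of samples from $X$ into blocks of equal values. Given the partition of the first $\nu\ge1$ samples, the next sample joins a given block of size $b$ with probability $b/(a+\nu)$.

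### Results

**Theorem 1.** *Let $q_n\in(0,1]$ satisfy $nq_n\to\infty$, and put*
$$
c_n=\sqrt{nq_n}\;\frac{\log(1/q_n)}{1-q_n},
$$
*with $c_n=\sqrt n$ if $q_n=1$. For every $\ell$, the matrix $c_n^{-1}M_\ell(\mathcal T_n^{(q_n)})$ converges to $M_\ell(\mathcal T_{\mathbf e})$ in distribution and with all joint moments. Consequently $c_n^{-1}\mathcal T_n^{(q_n)}\to\mathcal T_{\mathbf e}$ in distribution for the Gromov–Prokhorov topology.*

**Theorem 2.** *If $nq_n\to a\in[0,\infty)$, then $(\log n)^{-1}\mathcal T_n^{(q_n)}\to\mathcal D_a$ in distribution for the rooted dendron topology.*

**Corollary 3.** *In distribution, $\mathcal D_a\to\mathcal D_0$ as $a\to0$, and $a^{-1/2}\mathcal D_a\to\mathcal T_{\mathbf e}$ as $a\to\infty$.*

### Previous work and what is new

The weighted enumeration of these trees is due to Eğecioğlu and Remmel [5], and the random model to Thévenin and Wagner [12]. The case $q=1$ of Theorem 1 is due to Aldous [2].

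Dubach, Thévenin and Wagner [4, Theorems 1.1–1.3] proved Theorem 1 for constant $q_n$, Theorem 2 for $q_n=a/n$, and Corollary 3. We know of no other proofs. They treat the two regimes separately:

- For fixed $q$, they derive differential equations for multivariate generating functions, extract all joint moments by induction and singularity analysis, and compare with the case $q=1$.
- For $q=a/n$, they combine contour integrals, a reduced tree on the smallest labels, estimates for descent-biased permutations, and a coupling.

Our new ingredient is Proposition 4. The picture of recursive trees grafted onto one another, which emerges in [4] as a limit when $q=a/n$, holds *exactly for every $n$ and $q$*. To see it, one cuts every descent and also cuts each other edge independently with probability $q$.

The resulting proofs need no generating functions and no earlier scaling limit. Besides elementary probability, they use only the descriptions (A) and (B) of the limits. The range $q_n\to0$, $nq_n\to\infty$ of Theorem 1 was conjectured in [4] and needs no extra argument. An appendix, not used in the main proofs, answers the question in [4] about Gromov–Hausdorff–Prokhorov convergence. We do not treat the complementary local limit theorem of [4].

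Our grafting rule adapts the birthday construction of Camarri and Pitman [3], which is a form of the Foata–Fuchs bijection (see [1]). Our forest is a Hoppe tree with its root removed, and the Bernoulli representation of its depths is known [10]. We prove what we need about both.

### From matrices to spaces

Both topologies are defined by weak convergence of the laws of all distance matrices [6, 7, 8]. For random spaces $\mathcal X_n$, it suffices to prove convergence of these laws averaged over the space. We recall the standard reason.

The topology is generated by countably many functions $\Phi_k(\mathcal X)=\mathbb E[\varphi_k(M_{\ell_k}(\mathcal X))\mid\mathcal X]$, with $\varphi_k$ bounded and continuous. A product of such functions has the same form, by using disjoint samples. Convergence of the averaged laws therefore gives convergence of all joint moments of the bounded variables $\Phi_k(\mathcal X_n)$. This gives convergence in distribution of $(\Phi_k(\mathcal X_n))_{k\ge1}$, and hence of $\mathcal X_n$.

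## 2. An exact construction

Fix $n$ and $q$, and put
$$
N=qn,\qquad w_i=N+(1-q)i=i+q(n-i)\qquad(0\le i\le n).
$$
Then $\max(N,i)\le w_i\le N+i$, and
$$
\frac1n+\frac{n-i}{n}\cdot\frac{1-q}{w_i}=\frac1{w_i}. \tag{2}
$$

**The forest.** The vertices of $[n]$ make independent choices. Vertex $v$ is a root with probability $N/w_{v-1}$, and it is a child of each given $u<v$ with probability $(1-q)/w_{v-1}$. Call the resulting forest $F$. If $f$ is an increasing forest (one without descents) with $k$ components, then
$$
\mathbb P(F=f)=\frac{N^{k-1}(1-q)^{n-k}}{w_1\cdots w_{n-1}}. \tag{3}
$$
The *line* $L(v)$ is the set of vertices on the path in $F$ from $v$ to the root of its component, including both ends.

**The grafting.** Let $U_0,U_1,\dots$ be independent uniform elements of $[n]$, independent of $F$. Call a time $j$ *fresh* if the component of $U_j$ contains none of $U_0,\dots,U_{j-1}$, and a *repeat* otherwise.

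> For each fresh $j\ge1$, make the root of the component of $U_j$ a child of $U_{j-1}$.

Almost surely every component is visited, so this produces a rooted tree $T$ on $[n]$. Let $W_0$ be its root. Let $R_1<R_2<\cdots$ be the repeats, and put $W_i=U_{R_i-1}$ for $i\ge1$. Throughout, "component" means a component of $F$.

**Proposition 4.** *The tree $T$ has the law of $\mathcal T_n^{(q)}$. The vertices $W_1,W_2,\dots$ are independent and uniform on $[n]$, and they are independent of $(F,T)$.*

*Proof.* Regard rooted forests as sets of parent–child pairs. Condition on $F=f$, with $k$ components. We claim that for every rooted tree $t\supseteq f$ and all $v_1,\dots,v_\ell\in[n]$,
$$
\mathbb P(T=t,\ W_1=v_1,\dots,W_\ell=v_\ell\mid F=f)=n^{-(k+\ell-1)}. \tag{4}
$$

Cut the sequence $(U_j)$ just before each repeat, so that the $i$th piece ends with $W_i$. This piece can be read from $T$ and $W_1,\dots,W_i$ as follows. Follow the path from the root to $W_i$, and list its last vertex in each component it meets. For $i\ge2$, start the list at the last of these components that is also met by a path from the root to one of $W_1,\dots,W_{i-1}$.

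Suppose first that $v_1,\dots,v_\ell$ meet every component. Apply this reading rule to $(t,v_1,\dots,v_\ell)$ and concatenate the pieces. The resulting word has one fresh letter for each component, and its only repeats are the first letters of pieces $2,\dots,\ell$. So it has length $k+\ell-1$. Each fresh letter other than the first is preceded by the parent in $t$ of the root of its component, and any further letter would be a repeat. Hence the event in (4) occurs exactly when $(U_j)$ begins with this word. This proves (4) in this case.

For general $v_1,\dots,v_\ell$, sum over all extensions $v_1,\dots,v_r$ that meet every component, and let $r\to\infty$. No probability is lost on either side of (4). Indeed, an independent uniform sequence almost surely meets every component, and so does $(W_i)_{i\ge1}$, which is $(U_j)$ with $k-1$ terms deleted.

Multiplying (3) by (4) gives
$$
\mathbb P(F=f,\ T=t,\ W_1=v_1,\dots,W_\ell=v_\ell)=n^{-\ell}\,\frac{q^{|t\setminus f|}(1-q)^{|f|}}{w_1\cdots w_{n-1}}.
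$$
Now sum over the increasing forests $f\subseteq t$. A descent of $t$ must lie outside $f$, so it contributes a factor $q$. Every other edge contributes $q+(1-q)=1$. Thus $\mathbb P(T=t)=q^{\operatorname{des}(t)}/(w_1\cdots w_{n-1})$. ∎

## 3. Two facts about the forest

Let $\nu_j$ be the number of distinct values among $U_0,\dots,U_{j-1}$, and let $h_j=|L(U_j)|$. Constants denoted by $C$ do not depend on $n$ or $q$.

**Lemma 5.** *Condition on which of $U_0,\dots,U_{j-1}$ are equal and which share a component. A component containing $b\ge1$ of their distinct values contains $U_j$ with conditional probability $b/w_{\nu_j}$. In particular, $j$ is a repeat with conditional probability $\nu_j/w_{\nu_j}$.*

*Proof.* A set $B$ carries $(|B|-1)!$ increasing trees. So by (3), the law of the partition of $[n]$ into components is invariant under relabelling. We may therefore rename the distinct values of $(U_j)$ as $1,2,\dots$, in order of appearance.

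Write $\nu=\nu_j$. With probability $b/n$, the sample $U_j$ is one of the $b$ given values. With probability $(n-\nu)/n$ it is the new vertex $\nu+1$, which then joins the given component with probability $b(1-q)/w_\nu$. Now apply (2). ∎

**Lemma 6.** *For fixed $v$, the events $\{i\in L(v)\}$, $i<v$, are independent, with probabilities $(1-q)/w_i$. Moreover, for $i\in[n]$ and $p\ge1$,*
$$
\mathbb P(i\in L(U_0))=\frac1{w_i},\qquad m:=\mathbb E h_0=\sum_{i=1}^n\frac1{w_i},\qquad \|h_0\|_p\le C_p\,m.
$$

*Proof.* Condition on the part of $L(v)$ larger than $i$, and let $u$ be its smallest element. All we know about the choice made by $u$ is that it has no parent larger than $i$. Its remaining options have total weight $N+(1-q)i=w_i$, and the option $i$ has weight $1-q$. This proves the first assertion. Averaging over $v$ and using (2) gives the two identities.

Finally, $m\ge1$, so independence gives
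$$
\mathbb E\, e^{|L(v)|/m}\le\exp\bigl(1/m+m(e^{1/m}-1)\bigr)\le e^{e}.
$$
The moment bounds follow. ∎

## 4. Proof of Theorem 1

Here $N\to\infty$. The sum $m\ge1$ differs by at most $1/N$ from
$$
\int_0^n\frac{dx}{N+(1-q)x}=\frac{\log(1/q)}{1-q}.
$$
Hence $c_n\sim m\sqrt N$. Fix $\ell$. By Proposition 4, the matrix to be studied is $(d(W_i,W_j))_{0\le i,j\le\ell}$.

**Step 1: the birthday problem.** Let $S_i$ be the time of the first visit to the component of $U_{R_i}$. Write $R=(R_1,\dots,R_\ell)$ and $S=(S_1,\dots,S_\ell)$.

Fix $K$. Take $2\ell$ distinct integers with $r_1<\dots<r_\ell\le K\sqrt N$ and $0\le s_i<r_i$. We compute $\mathbb P(R=r,S=s)$ by applying Lemma 5 at the times $j=1,\dots,r_\ell$. Along this event $j-\ell\le\nu_j\le j$, so $w_{\nu_j}=N+O(\sqrt N)$.

At time $r_i$ the required component has been visited exactly once, so the factor is $(1+o(1))/N$. At every other time $j$ the factor is $1-\nu_j/w_{\nu_j}=\exp(-j/N+O(1/N))$. Thus, uniformly over these tuples,
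$$
\mathbb P(R=r,\ S=s)=(1+o(1))\,N^{-\ell}e^{-r_\ell^2/(2N)}.
$$
This is a local limit theorem, on the lattice $N^{-1/2}\mathbb Z^{2\ell}$, towards the probability density in (A). By Scheffé's lemma, $(R,S)/\sqrt N\to(\xi,\eta)$ in distribution. Therefore
$$
D(R,S)/\sqrt N\longrightarrow M_\ell(\mathcal T_{\mathbf e})\quad\text{in distribution.} \tag{5}
$$

**Step 2: a law of large numbers.** For disjoint sets $A$ and $B$, the events $\{L(U_0)=A\}$ and $\{L(U_1)=B\}$ are independent, because they involve the choices of different vertices. So disjoint lines contribute at most $m^2$ to $\mathbb E[h_0h_1]$.

The two lines intersect only if $U_0$ and $U_1$ share a component. By Lemma 5 this has probability $1/w_1\le1/N$. Hölder's inequality and Lemma 6 give
$$
\operatorname{Cov}(h_0,h_1)\le\|h_0\|_4^2\,N^{-1/2}\le Cm^2N^{-1/2}.
$$
Hence $\sum_{j<k}h_j/m$ has mean $k$ and variance at most $C(k+k^2N^{-1/2})$. By Chebyshev's inequality,
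$$
\frac1{m\sqrt N}\sum_{j<x\sqrt N}h_j\longrightarrow x\quad\text{in probability, for each }x\ge0.
$$
By monotonicity in $x$, the convergence is uniform on bounded intervals. Since $R_\ell/\sqrt N$ is tight,
$$
\Delta:=\max_{0\le j_1\le j_2\le R_\ell}\Bigl|\sum_{j=j_1}^{j_2}(h_j-m)\Bigr|=o_{\mathbb P}(m\sqrt N). \tag{6}
$$

**Step 3: distances.** Contract each component in $T$ to a point, named by its fresh time. The parent of a fresh $j\ge1$ is then $j-1$ if $j-1$ is fresh, and $S_i$ if $j-1=R_i$. So on the fresh times before $R_\ell$, the contracted tree has exactly the line-breaking metric with $(x,y)=(R,S)$. In that metric the component of $W_0$ is the point $0$, and the component of $W_i$, $i\ge1$, is at distance one from the point $R_i$.

The path in $T$ from $W_i$ to $W_{i'}$ therefore meets $D_{ii'}(R,S)+O(1)$ components. These form at most $\ell$ intervals of consecutive fresh times, at most one in each stick.

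If $j$ is interior to one of these intervals, the path crosses component $j$ along $L(U_j)$, using exactly $h_j$ vertices. In each of the at most $2\ell$ other components, the path stays within the union of two lines $L(U_s)$ with $s<R_\ell$. There it uses at most $2(m+\Delta)$ vertices. Consequently
$$
\bigl|d(W_i,W_{i'})-m\,D_{ii'}(R,S)\bigr|\le C_\ell\,(m+\Delta).
$$
Together with (5) and (6), this proves convergence in distribution.

**Step 4: moments.** By construction, $d(W_0,W_1)+1=\sum_{j\ge0}h_j\mathbf 1_{\{R_1>j\}}$. By Lemma 5,
$$
\mathbb P(R_1>j)=\prod_{k=1}^j\Bigl(1-\frac k{w_k}\Bigr)\le\prod_{k=1}^j\Bigl(1+\frac kN\Bigr)^{-1}.
$$
For $j\ge\sqrt N\ge1$, the factors with $k\ge j/2$ show that this is at most $e^{-j/(8\sqrt N)}$. The Minkowski and Cauchy–Schwarz inequalities now give
$$
\|d(W_0,W_1)\|_p\le\|h_0\|_{2p}\sum_{j\ge0}\mathbb P(R_1>j)^{1/(2p)}\le C_p\,m\sqrt N.
$$
Each $d(W_0,W_i)$, $i\ge1$, has the same law. By the triangle inequality, every entry of the rescaled matrix is bounded in every $L^p$. So all monomials in the entries are uniformly integrable, and all joint moments converge. ∎

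## 5. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Now $N\to a$.

**Step 1: distances inside components.** By Lemma 6 and the bounds $i\le w_i\le i+N$, the variable $|L(v)|-1$ is a sum of independent Bernoulli variables with total mean $\log v+O(1)$. Since $\log U_0/\log n\to1$ in probability, Chebyshev's inequality gives
$$
|L(U_0)|/\log n\longrightarrow1\quad\text{in probability.} \tag{7}
$$

Suppose that $i$ is the largest common vertex of $L(U_0)$ and $L(U_1)$. Then the lines share at most $i$ vertices, and the paths from $U_0$ and $U_1$ to $i$ involve the choices of disjoint sets of vertices. Summing over such pairs of paths bounds the probability of this event by $\mathbb P(i\in L(U_0))^2=w_i^{-2}\le i^{-2}$. Hence, for every integer $K\ge1$,
$$
\mathbb P\bigl(|L(U_0)\cap L(U_1)|>K\bigr)\le1/K. \tag{8}
$$

**Step 2: the tree of components.** Let $V_1,\dots,V_\ell$ be independent uniform vertices, independent of $F$ and $(U_j)$. Fix $J$. The samples $V_1,\dots,V_\ell,U_0,\dots,U_J$ are distinct with probability tending to one, and $b/w_\nu\to b/(a+\nu)$. By Lemma 5 and (B), their partition by components converges in law to the partition of $Y_1,\dots,Y_\ell,Z_0,\dots,Z_J$ by equal values.

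Let $E_J$ be the event that each of the first $\ell$ samples shares a block with one of the last $J+1$. Its limiting probability tends to one as $J\to\infty$, because every $Y_i$ almost surely occurs in $(Z_j)$.

Contract the components in $T$. The contracted tree is built from the components of $U_0,U_1,\dots$ by the same rule that builds the base tree of $\mathcal D_a$ from $Z_0,Z_1,\dots$. On $E_J$, the distances between the root and the first $\ell$ samples are thus the same function of the partition in both trees. Let $n\to\infty$ and then $J\to\infty$. The contracted distances between $W_0,V_1,\dots,V_\ell$ converge jointly in law to the base-tree distances between $Z_0,Y_1,\dots,Y_\ell$.

**Step 3: distances in $T$.** Fix $J$ and work on $E_J$. Suppose that $V_i$ and $V_j$, $i\ne j$, are at contracted distance $g$. The path between them meets $g+1\le J+1$ components.

In each of these, except the one nearest the root, the path follows the whole line of one of our samples. In the one nearest the root, it joins two different members of the list $V_1,\dots,V_\ell,U_0,\dots,U_J$, because different components are grafted onto different terms of $(U_s)$. Applying (7) and (8) to these finitely many samples gives
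$$
d(V_i,V_j)=(g+2+o_{\mathbb P}(1))\log n.
$$
Similarly, if $V_i$ is at contracted distance $g$ from the root, its path to the root consists of $g+1$ whole lines. So $d(W_0,V_i)=(g+1+o_{\mathbb P}(1))\log n$.

Letting $J\to\infty$ and using Step 2, we conclude that $M_\ell(T)/\log n$ converges in law to the matrix (1). ∎

*Proof of Corollary 3.* Fix $\ell$, and let $a_k\to0$ or $a_k\to\infty$. By Theorem 2, choose increasing integers $n_k\ge e^{a_k}$ such that the laws of $M_\ell(\mathcal T_{n_k}^{(a_k/n_k)})/\log n_k$ and $M_\ell(\mathcal D_{a_k})$ are within Prokhorov distance $1/k$.

If $a_k\to0$, apply Theorem 2 with $a=0$ along $(n_k)$. If $a_k\to\infty$, apply Theorem 1 along $(n_k)$, noting that $c_{n_k}\sim\sqrt{a_k}\,\log n_k$. ∎

This completes the proofs of the three scaling theorems of [4].

## Appendix. Gromov–Hausdorff–Prokhorov convergence

The same construction settles the other open question of [4], by a chaining argument in the style of Aldous's work on the continuum random tree. Here we also use the standard facts that $\mathcal T_{\mathbf e}$ is compact and that its measure has full support [2, 9].

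**Theorem 7.** *If $nq_n/\log^2n\to\infty$, and in particular if $q$ is fixed, then $c_n^{-1}\mathcal T_n^{(q_n)}\to\mathcal T_{\mathbf e}$ in distribution for the rooted Gromov–Hausdorff–Prokhorov topology.*

*Proof.* The hypothesis gives $\log^2n=o(c_n)$. Indeed, $c_n\ge\frac12\sqrt N\log n$ if $N\le\sqrt n$, and $c_n\ge n^{1/4}$ otherwise.

Let $H=\max_v|L(v)|$. Lemma 6 gives $\mathbb E\,2^{|L(v)|}\le2\prod_{i<n}(1+1/i)=2n$. By a union bound, $H\le3\log_2n$ with probability tending to one.

Let $A_\ell$ be the union of the components visited before time $R_\ell$. It is a subtree of $T$ containing the root. Put $x=\ell^{1/3}\sqrt N$, and let $G_\ell$ be the event $\{\nu_{R_\ell}\ge x\}$. We let $\ell$ range over the powers of two with $x\le N/2$, and we call the largest one $\ell^*$.

**One branch.** Since $x\le n/2$, the expected number of times $j\ge1$ with $\nu_j<x$ is at most $2x$. By Lemma 5, each is a repeat with conditional probability at most $x/N$. If $G_\ell$ fails, at least $\ell$ of them are repeats. Hence
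$$
\mathbb P(G_\ell^c)\le\frac{2x^2}{N\ell}=2\ell^{-1/3}. \tag{9}
$$
On $G_\ell$, each time after $R_\ell$ is a repeat with conditional probability at least $x/(N+x)\ge x/(2N)$. So
$$
\mathbb P(G_\ell,\ R_{\ell+1}-R_\ell>j)\le e^{-jx/(2N)}. \tag{10}
$$
Now $d(W_{\ell+1},A_\ell)=\sum_{j\ge1}h_{R_\ell+j}\mathbf 1_{\{R_{\ell+1}-R_\ell>j\}}$. Each $h_{R_\ell+j}$ has the law of $h_0$, because $R_\ell$ is a stopping time given $F$. As in Step 4 of Section 4,
$$
\|\mathbf 1_{G_\ell}\,d(W_{\ell+1},A_\ell)\|_4\le CmN/x\le Cc_n\ell^{-1/3}.
$$

**One scale.** By the reading rule in Proposition 4, both $A_\ell$ and $G_\ell$ are determined by $(F,T,W_1,\dots,W_\ell)$. Given these, every later $W_i$ is uniform, so it satisfies the same bound as $W_{\ell+1}$. Thus $\delta_\ell=\max_{i\le2\ell}d(W_i,A_\ell)$ satisfies
$$
\mathbb E[\mathbf 1_{G_\ell}\delta_\ell]\le\ell^{1/4}\cdot Cc_n\ell^{-1/3}=Cc_n\ell^{-1/12}. \tag{11}
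$$
Every vertex of $A_{2\ell}$ is within $H+\delta_\ell$ of $A_\ell$, since the root of its component is an ancestor of some $W_i$ with $i\le2\ell$.

**The last scale.** For $\ell=\ell^*$ we have $x\ge N/4$. The path from the root to the uniform vertex $W_{\ell+1}$ meets $R_{\ell+1}-R_\ell-1$ components outside $A_\ell$. By (10), the probability that $G_\ell$ holds and some vertex has at least $j$ such components on its path is at most $ne^{-j/8}$. So with probability tending to one, every vertex is within $9H\log n$ of $A_{\ell^*}$.

**Conclusion.** Let $T(\ell)$ be the subtree spanned by $W_0,\dots,W_\ell$. Every vertex of $A_\ell$ is within $H$ of it. There are $O(\log n)$ scales, $H\log n=o_{\mathbb P}(c_n)$, and the bounds (9) and (11) are summable over powers of two. Therefore, for every $\varepsilon>0$,
$$
\lim_{\ell\to\infty}\limsup_{n\to\infty}\ \mathbb P\Bigl(\max_v d(v,T(\ell))>\varepsilon c_n\Bigr)=0. \tag{12}
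$$

View edges as unit intervals. For $k\ge\ell$, the largest distance from a point of $T(\ell)$ to $\{W_0,\dots,W_k\}$ is a continuous function of the distance matrix $M_k$. Its analogue in $\mathcal T_{\mathbf e}$ tends to zero as $k\to\infty$. So by Theorem 1, (12) remains true with $\{W_0,\dots,W_\ell\}$ in place of $T(\ell)$.

Finally, use Theorem 1, Skorokhod representation and the Gromov–Prokhorov metric [7]. We may embed $c_n^{-1}T$ and $\mathcal T_{\mathbf e}$ in common metric spaces so that the distance between the roots and the Prokhorov distance between the measures tend to zero almost surely.

By compactness and full support, all of $\mathcal T_{\mathbf e}$ is then within $o(1)$ of $c_n^{-1}T$. Conversely, for fixed $\ell$, the points $W_0,\dots,W_\ell$ are within $o_{\mathbb P}(1)$ of $\mathcal T_{\mathbf e}$. The strengthened form of (12) extends this to all vertices. So the Hausdorff distance also tends to zero in probability. ∎
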